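\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{asmp}{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\rr}{\mathbb{R}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\amin}{\underline{a}}
\newcommand{\amax}{\overline{a}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\qv}[1]{\langle #1\rangle}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Optimal short term relative arbitrage]{The optimal short term relative arbitrage in high dimensional markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

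\begin{abstract}
How fast, and by how much, can one beat a large equity market whose capital distribution curve is stable? We answer both questions with exact constants as the number $n$ of stocks grows. Suppose that (i) the volatilities lie between two positive constants, (ii) the top eigenvalue of the covariance matrix is at most $\Lambda\le\infty$, and (iii) during a short time $T$ the ranked log weights move by at most $\eps$ in root mean square. The stocks may exchange ranks freely. We show that the highest relative return guaranteed by these hypotheses is asymptotically $1/U(\gamma T/\eps,\gamma n\eps/\Lambda)$, where $\gamma$ is a constrained Fisher information of the curve and $U$ is a hitting probability of reflected Brownian motion. One model-free strategy earns this return almost surely in every such market, and there is a market in which no strategy earns more, even in expectation. It follows that the time needed to beat the market is $\eps/\gamma$ whatever the correlations, and that an exponentially tilted cosine generates the optimal growth rate. We also obtain a criterion for asymptotic short term relative arbitrage in the sense of Pal, with a phase transition at Pareto slope $-1$ and none at $-1/2$.
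\end{abstract}

\maketitle

\section{Introduction}

Stochastic portfolio theory \cite{F02,FK09} describes a market of $n$ stocks by its vector of market weights $\mu(t)$, a continuous semimartingale with values in
\[
\Delta^{(n)}=\Big\{x\in(0,1)^n:\ \sum_{i=1}^n x_i=1\Big\}.
\]
A \emph{strategy} is a predictable, $\mu$-integrable process $\theta$ whose \emph{relative value} $V(t)=1+\int_0^t\theta\cdot d\mu$ is nonnegative. This is the wealth of a self-financing investor divided by the wealth of the market portfolio. Short sales are allowed. Pal \cite{P19} asked whether realistic assumptions allow one to beat the market over very short periods, and proposed the following high dimensional form of the question.

\begin{defn}
Given a market for every $n$ and horizons $T_n\to0$, a sequence of strategies is an \emph{asymptotic short term relative arbitrage} (ASTRA) if the relative values $V_n$ are bounded below on $[0,T_n]$ by a positive constant independent of $n$, and $V_n(T_n)\to\infty$ in probability.
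\end{defn}

The realistic assumption that we have in mind is the stability of the capital distribution curve, that is, of the ranked weights $\mu_{(1)}\ge\dots\ge\mu_{(n)}$ on a logarithmic scale \cite[Chapter 5]{F02}. Our aim is to find exactly what this stability is worth to an investor. Put
\[
y_i(t)=\log\mu_i(t)-\frac1n\sum_{j=1}^n\log\mu_j(t),\qquad \rho_n(t)=\frac1n\sum_{i=1}^n\delta_{y_i(t)}.
\]
The measure $\rho_n(t)$ encodes the curve and forgets the names of the stocks. With $\W$ the quadratic Wasserstein distance, the displacement of the curve is
\[
D(t)=\W(\rho_n(t),\rho_n(0)).
\]
Equivalently, $D(t)$ is the standard deviation over the ranks $k$ of $\log\mu_{(k)}(t)-\log\mu_{(k)}(0)$.

Fix $0<\amin<\amax<\infty$. For each $n$ we are given an initial vector $\mu(0)$, a horizon $T_n>0$, a tolerance $\eps_n>0$ and a number $\Lambda_n\in[\amax,\infty]$.

\begin{asmp}\label{asmp}
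\begin{enumerate}[(i)]
\item (\textbf{Pareto shape}) There is a positive $C^3$ probability density $\rho$ of mean zero with $\W(\rho_n(0),\rho)=o(\eps_n)$. The function $\ell=\rho'/\rho$ and its first two derivatives are bounded. It has a positive limit at $-\infty$, and the limit $-1/\alpha<0$ at $+\infty$.
\item (\textbf{Scales}) $T_n\to0$, $\eps_n\to0$ and $\eps_n\sqrt{n/\log n}\to\infty$.
\end{enumerate}
\end{asmp}

Thus the top of the log-log curve has slope $-\alpha$, and the tolerance exceeds the sampling noise of the curve (Lemma \ref{lem:conc}). No relation between $T_n$ and $\eps_n$ is imposed.

\begin{defn}\label{def:adm}
A market started at $\mu(0)$ is \emph{admissible} if $d\qv{y_i,y_j}=c_{ij}(t)\,dt$ and, almost surely, the following hold for almost every $t\le T_n$.
\begin{enumerate}[(i)]
\item (\textbf{Volatility}) $\amin\le c_{ii}(t)\le\amax$ for every $i$.
\item (\textbf{Correlation}) The largest eigenvalue of $c(t)$ is at most $\Lambda_n$.
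\item (\textbf{Stability}) $D(t)\le\eps_n$.
\end{enumerate}
The \emph{optimal return} $M_n$ is the supremum of the numbers $M$ such that every admissible market has a strategy with $V(T_n)\ge M$ almost surely.
\end{defn}

All three conditions are observable. The choice $\Lambda_n=\infty$ means that nothing is assumed about correlations.

The answer involves one constant and one universal function. For a function $a:\rr\to[\amin,\amax]$ with weak derivative in $L^2(\rho)$, put
\begin{equation}\label{eq:gamma}
v_a=\frac{(a\rho)'}{2\rho}+\frac12\Big(a-\int a\,d\rho\Big),\qquad \gamma=\min_a\norm{v_a}_{L^2(\rho)}.
\end{equation}
If the stocks were independent martingales with variance rate $a(y)$, the curve would move with velocity $-v_a$. We therefore call $\gamma$ the \emph{speed} of the curve. For constant $a$, the norm in \eqref{eq:gamma} is $a/2$ times the square root of the Fisher information of $\rho$.

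Next let $B$ be a standard Brownian motion. For $p\ge0$ let $R$ be the process $B(r)+pr$ reflected upwards at $-1$. Define
\begin{equation}\label{eq:U}
U(s,p)=\P\big(B\text{ enters }(-\infty,1-s]\text{ before }R\text{ reaches }1\big),\qquad s\ge0.
\end{equation}
The relevant values of the two arguments are
\[
s_n=\frac{\gamma T_n}{\eps_n},\qquad p_n=\frac{\gamma n\eps_n}{\Lambda_n}.
\]

\begin{thm}\label{thm:main}
Suppose that Assumption \ref{asmp} holds and $\gamma>0$. For every $\delta\in(0,1)$ the following are true for all large $n$.
\begin{enumerate}[(i)]
\item There is one strategy, a function of time and the current weights, which in every admissible market satisfies
\[
V(T_n)\ge\frac{1}{U\big((1-\delta)s_n,\,(1-\delta)p_n\big)}\qquad\text{almost surely.}
\]
\item There is an admissible market in which every strategy satisfies
\[
\E\,V(T_n)\le\frac{1+\delta}{U\big((1+\delta)s_n,\,(1+\delta)p_n+\delta\big)}.
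\]
\end{enumerate}
\end{thm}

To read off the consequences, let $\omega\in[0,\pi/2)$ solve $\omega\tan\omega=p$, and put
\begin{equation}\label{eq:lambda}
\lambda(p)=\frac{\omega}{\sin2\omega},\qquad\lambda(0)=\frac12.
\end{equation}

\begin{cor}\label{cor:main}
Under the hypotheses of Theorem \ref{thm:main} the following hold.
\begin{enumerate}[(i)]
\item If $\limsup s_n<1$, then $M_n\to1$. If $\liminf s_n>1$, then $\liminf M_n>1$.
\item If $s_n\to s<\infty$ and $p_n\to p<\infty$, then $M_n\to1/U(s,p)$. In particular, with no assumption on correlations,
\begin{equation}\label{eq:U0}
\lim_{n\to\infty}M_n=\frac1{U(s,0)}=
\begin{cases}1,&s\le1,\\ s,&1\le s\le2,\\ 2e^{s/2-1},&s\ge2.\end{cases}
\end{equation}
\item If $s_n\to s\in(1,\infty)$ and $p_n\to\infty$, then
$\log M_n\sim n(\gamma T_n-\eps_n)^2/(2\Lambda_nT_n)$.
\item If $s_n\to\infty$, then $\log M_n\sim s_n\lambda(p_n)$, whatever the behavior of $p_n$.
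\item If $\liminf s_n>1$, then every sequence of admissible markets has an ASTRA if and only if
\[
\frac{T_n}{\eps_n}+\frac{n\eps_n}{\Lambda_n}\to\infty.
\]
If $\limsup s_n<1$, then some sequence of admissible markets has none.
\end{enumerate}
\end{cor}

So the market can be beaten after time $\eps_n/\gamma$ and no sooner, whatever the correlations. Correlations determine how fast wealth grows afterwards. The optimal rate $\gamma\lambda(p_n)/\eps_n$ is asymptotic to $\gamma/(2\eps_n)$ when $p_n\to0$, and to $n\gamma^2/(2\Lambda_n)$ when $p_n\to\infty$.

It remains to decide when $\gamma>0$. Let
\[
\kappa(y)=\frac{1}{e^y\rho(y)}\int_{-\infty}^ye^x\rho(x)\,dx.
\]

\begin{thm}\label{thm:pareto}
Suppose that Assumption \ref{asmp} holds.
\begin{enumerate}[(i)]
\item If $\alpha\le1$, then $\gamma>0$ for every choice of $\amin,\amax$.
\item If $\alpha>1$, then $K=\sup\kappa/\inf\kappa$ lies in $(1,\infty)$, and $\gamma>0$ if and only if $\amax/\amin<K$. If $\amax/\amin>K$, then $M_n\to1$ however large $T_n/\eps_n$ is, and some sequence of admissible markets has no ASTRA.
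\end{enumerate}
\end{thm}

The proofs run as follows. We find a statistic $z$ of the curve that stability confines to $[-1,1]$. After a rescaling of time, $z$ is the gain from a trade plus a drift of at least one, and its variance rate is at most about $1/p_n$. A martingale with such a drift remains in $[-1,1]$ up to time $s_n$ with probability at most about $U(s_n,p_n)$, and hedging this event gives the strategy. The converse says that nothing more can be extracted from the remaining directions. For this we build a market with a single size factor, whose loadings are the velocity field of the curve. This factor can undo the spreading caused by all $n$ idiosyncratic noises at once.

\subsection{Discussion and comparison with previous work}
In fixed dimension, relative arbitrage over arbitrarily short horizons exists in diverse nondegenerate markets \cite{FKK05} and in volatility-stabilized markets \cite{BF08}, but the guaranteed gain is minute. Fernholz, Karatzas and Ruf \cite{FKR18} showed that a lower bound on aggregate volatility does not suffice. Larsson and Ruf \cite{LR21} characterized the sharp horizon under a trace bound by a geometric flow, and Lai, Shkolnikov and Soner \cite{LSS25} treated eigenvalue bounds. The highest achievable return, with and without model uncertainty, was characterized through partial differential equations and inequalities in $n$ variables by D.~Fernholz and Karatzas \cite{FK10,FK11}. Our $M_n$ is a quantity of the same type, and Theorem \ref{thm:main} evaluates it in high dimension. Our threshold concerns gains that survive as $n\to\infty$. It does not exclude arbitrages whose return tends to one.

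The closest work is \cite{P19}. There an ASTRA is constructed from a cosine generating function for $\alpha\in[1/2,1]$. The main hypothesis is that the \emph{labelled} vector $\mu(t)$ stays in a ball of radius $O(n^{-1/2})$ around a fixed Pareto vector. Optimality is not addressed, and the meaning of the two endpoints for $\alpha$ is left open. We constrain only the ranked curve, but we bound volatilities from above as well as below, so neither set of hypotheses contains the other. In our setting nothing happens at $\alpha=1/2$, while $\alpha=1$ is a true transition. The negative statement for $\alpha>1$ uses the fact that $D$ gives little weight to the few largest stocks. Related transitions in the concentration of capital occur in rank-based models \cite{CP10,JR15}.

Within such models, Almada Monter, Shkolnikov and Zhang \cite{ASZ19} estimate the performance of functionally generated portfolios from the fluctuations of the curve. Robust growth over infinite horizons in fixed dimension is studied in \cite{KR12,BH13,KR21,IL22}. The use of a principal eigenfunction as a generating function comes from \cite{KR12}, and our strategies are additively generated in the sense of \cite{KaR17}. The one dimensional problem belongs to continuous time gambling theory \cite{SW89}. That a factor can absorb an apparent arbitrage is the idea of Ross \cite{Ro76}. Producing a market by conditioning a martingale measure goes back at least to \cite{OR06}.

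\subsection{Outline}
Section \ref{sec:prelim} gives a dual formula for $\gamma$. Section \ref{sec:oned} studies $U$, and Section \ref{sec:conc} proves a concentration estimate for the curve. In Section \ref{sec:astra} we construct the strategies, under weaker hypotheses than those above. In Section \ref{sec:extremal} we construct the extremal markets and complete the proofs. Section \ref{sec:examples} contains examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
For $x\in\rr^n$ we write $|x|$ for the Euclidean norm, $\norm x=|x|/\sqrt n$, and $[x]$ for the empirical measure of the coordinates. Functions on $\rr$ act on vectors coordinatewise. The distance $\W([x],[x'])$ is the minimum of $\norm{x-x'}$ over relabellings of $x'$, attained when the two vectors are ordered alike. The orthogonal projection onto $\mathbf 1^\perp$ is $\Pi$, so that $y=\Pi\log\mu$. Constants $C$ do not depend on $n$.

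Since $\log\mu_i=y_i-\log\sum_je^{y_j}$, we have $d\qv{\log\mu_i}=(c_{ii}-2(c\mu)_i+\mu\cdot c\mu)\,dt$. Hence, for a bounded predictable $w$ with $\sum_iw_i=0$,
\begin{equation}\label{eq:ito}
\sum_iw_i\frac{d\mu_i}{\mu_i}=w\cdot dy+\Big(\frac12\sum_iw_ic_{ii}-w\cdot c\mu\Big)dt.
\end{equation}

\subsection{The speed of the curve}
Let $H(x)=\frac12\min(\amin x,\amax x)$. Call $g$ a \emph{test function} if $g$ and $g'$ are bounded and Lipschitz. For any probability measure $\rho$ on $\rr$, let $\mathcal G$ be the set of test functions with $\int g\,d\rho=0$ and $\int g^2d\rho\le1$, and define
\begin{equation}\label{eq:dual}
\gamma(\rho)=\sup_{g\in\mathcal G}\int H(g-g')\,d\rho\in[0,\infty].
\end{equation}
Call $a$ a \emph{regular profile} if it is $C^3$ with bounded derivatives and takes values in a compact subset of $(\amin,\amax)$. Under Assumption \ref{asmp}, the function $v_a$ is then bounded together with its first two derivatives.

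\begin{lemma}\label{lem:dual}
For $\rho$ as in Assumption \ref{asmp}, the minimum in \eqref{eq:gamma} is attained and equals $\gamma(\rho)$. It is also the infimum of $\norm{v_a}_{L^2(\rho)}$ over regular profiles.
\end{lemma}

\begin{proof}
For measurable $a:\rr\to[\amin,\amax]$ let $J(a,g)=\frac12\int a(g-g')\,d\rho$. Then $\int H(g-g')\,d\rho=\min_aJ(a,g)$. If $a'\in L^2(\rho)$ and $g\in\mathcal G$, integration by parts gives $J(a,g)=\int v_ag\,d\rho$. Thus $\gamma(\rho)\le\norm{v_a}_{L^2(\rho)}<\infty$.

The set of all measurable $a$ is convex and weak-$*$ compact in $L^\infty(\rho)$, the set $\mathcal G$ is convex, and $J$ is bilinear and separately continuous when $\mathcal G$ has the $C^1$ norm. By Sion's minimax theorem \cite{Si58} there is an $a_*$ with $J(a_*,g)\le\gamma(\rho)$ for all $g\in\mathcal G$. So the functional $f\mapsto J(a_*,f-\int f\,d\rho)$ on test functions is represented by some $v_*\in L^2(\rho)$ of norm at most $\gamma(\rho)$. Taking $f$ of compact support, we find that
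\[
(a_*\rho)'=\Big(2v_*-a_*+\int a_*\,d\rho\Big)\rho
\]
in the sense of distributions. Since $\ell$ is bounded, $a_*'\in L^2(\rho)$ and $v_*=v_{a_*}$. This proves the first claim.

Convolve $a_*$ with a smooth kernel supported in $[-\eta,\eta]$, and take the convex combination that gives weight $\eta$ to the constant $(\amin+\amax)/2$. The result is a regular profile. Translations act continuously on $L^2(\rho)$, because $\ell$ is bounded. So as $\eta\to0$ these profiles and their derivatives converge to $a_*$ and $a_*'$ in $L^2(\rho)$. This proves the second claim.
\end{proof}

\begin{lemma}\label{lem:kappa}
Under Assumption \ref{asmp}, $\gamma=0$ if and only if some multiple $a$ of $\kappa$ takes values in $[\amin,\amax]$, and then $v_a=0$. If $\alpha\le1$, then $\kappa$ is unbounded. If $\alpha>1$, then $\kappa$ is nonconstant, is bounded away from $0$ and $\infty$, and has three bounded derivatives.
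\end{lemma}

\begin{proof}
The equation $v_a=0$ reads $(e^ya\rho)'=(\int a\,d\rho)e^y\rho$. As $e^ya\rho\to0$ at $-\infty$, it forces $a=(\int a\,d\rho)\kappa$. Conversely, $\int\kappa\,d\rho=1$ by Fubini's theorem, so every multiple of $\kappa$ solves the equation. Also $\kappa'=1-(1+\ell)\kappa$, so $\kappa$ has three bounded derivatives if it is bounded. The first claim now follows from Lemma \ref{lem:dual}.

We have $\kappa(y)=\int_0^\infty\exp(-t-\int_{y-t}^y\ell)\,dt$. If $\alpha\le1$, Fatou's lemma shows that $\kappa\to\infty$ at $+\infty$. If $\alpha>1$, l'H\^opital's rule gives the limits $\alpha/(\alpha-1)>1$ at $+\infty$ and $1/(1+\ell(-\infty))\in(0,1)$ at $-\infty$.
\end{proof}

\section{Reflected Brownian motion and tilted cosines}\label{sec:oned}

Fix $p\ge0$. For $x\in[-1,1)$ define
\begin{gather*}
L(r)=\max_{q\le r}\big(-1-x-B(q)-pq\big)^+,\\
A(r)=pr+L(r),\qquad R(r)=x+B(r)+A(r).
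\end{gather*}
The process $R$ is reflected at $-1$, and it is pathwise nondecreasing in both $x$ and $p$. For $\tau\in\rr$ put
\[
\sigma=\inf\{r:B(r)\le1-\tau-x\},\quad\zeta=\inf\{r:R(r)\ge1\},\quad u(\tau,x)=\P(\sigma<\zeta).
\]
Then $u>0$, $u=1$ when $\tau+x\le1$, and $U(s,p)=u(s,0)$.

The next two lemmas are the two halves of the one dimensional problem. The first regularizes $u$ by shifting and mollifying, a device due to Krylov \cite{Kr00}.

\begin{lemma}\label{lem:psi}
For $s,p\ge0$ and $\eta\in(0,1/2)$ there is a smooth positive function $\Psi$ on $\rr\times(-1,1-\eta)$ such that $\Psi(s,0)\le U(s,p)$, $\Psi(0,x)=1$ for $x\le1-2\eta$, and
\begin{equation}\label{eq:super}
\Psi_x\le0,\qquad\Psi_\tau-\Psi_x\ge0,\qquad\tfrac12\Psi_{xx}\le p(\Psi_\tau-\Psi_x).
\end{equation}
\end{lemma}

\begin{proof}
Increasing $\tau$ or $x$ delays $\sigma$ and does not delay $\zeta$. So $u$ is nonincreasing in each variable. Replacing $(\tau,x)$ by $(\tau-t,x+t)$ with $t>0$ leaves $\sigma$ unchanged and raises $R$. So $u(\tau-t,x+t)\le u(\tau,x)$.

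Let $\vartheta$ be a bounded stopping time up to which $x+B(r)+pr$ stays in $(-1,1)$. Then $L(\vartheta)=0$ and $\vartheta<\zeta$. On $\{\sigma\le\vartheta\}$ the event $\{\sigma<\zeta\}$ occurs, and on $\{\sigma>\vartheta\}$ we apply the strong Markov property. As $u\le1$, this gives
\begin{equation}\label{eq:dpp}
u(\tau,x)\ge\E\,u\big(\tau-p\vartheta,\;x+B(\vartheta)+p\vartheta\big).
\end{equation}

Let $\Psi(\tau,x)$ be the average of $u(\tau+\tau',x+x')$ against a smooth probability density supported in $[0,\eta]^2$. The claims about $\Psi(s,0)$ and $\Psi(0,x)$, and the first two inequalities in \eqref{eq:super}, follow from the properties above. Now take $\vartheta$ to be the minimum of $t$ and the exit time of $B(r)+pr$ from a small interval around zero. Then \eqref{eq:dpp} holds at all the shifted points with the same $\vartheta$, so it holds for $\Psi$. Dynkin's formula and $t\to0$ give the third inequality.
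\end{proof}

\begin{lemma}\label{lem:mart}
For $s,p>0$ there is a martingale $m$ with $m(0)=0$ and $d\qv m\le dt/p$, in a filtration all of whose martingales are continuous, such that
\[
\P\big(|t+m(t)|\le1\text{ for all }t\le s\big)\ge U(s,p).
\]
\end{lemma}

\begin{proof}
If $s\le1$ take $m=0$. Otherwise let $x=0$ and $\tau=s$. The inverse $A^{-1}$ of $A$ is a $(1/p)$-Lipschitz family of bounded stopping times. Put $m(t)=B(A^{-1}(t)\wedge\sigma)$ and use the time-changed Brownian filtration. Its martingales are continuous time changes of Brownian martingales.

Suppose that $\sigma<\zeta$. For $t\le A(\sigma)$ we have $t+m(t)=R(A^{-1}(t))\in[-1,1]$. For $A(\sigma)\le t\le s$ we have $t+m(t)=t+1-s\in[R(\sigma),1]$.
\end{proof}

With $\omega$ and $\lambda=\lambda(p)$ as in \eqref{eq:lambda}, define the \emph{tilted cosine}
\[
h(x)=e^{-px}\,\frac{\cos\big(\tfrac\pi2-\omega(1-x)\big)}{\sin\omega},\qquad x\in[-1,1],
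\]
and let $h(x)=1-x$ when $p=0$. Then $h(0)=1$, $h(1)=0$ and $h(-1)\le2e^p$. For $p>0$ we have $h'/h=-p-\omega\cot(\omega(1-x))$, together with the identities $p^2+\omega^2=2p\lambda$ and $p+\omega\cot2\omega=\lambda$. Therefore, for all $p\ge0$,
\begin{equation}\label{eq:h}
\tfrac12h''+p(h'+\lambda h)=0,\qquad h'+\lambda h\le0,\qquad(h'+\lambda h)(-1)=0.
\end{equation}
Clearly $\lambda\ge1/2$. Since $\lambda/p=1/(2\sin^2\omega)$, we also have $\lambda\ge p/2$, and $\lambda\sim p/2$ as $p\to\infty$. Concavity of the sine on $[0,2\omega]$ gives $h(x)\ge e^{-p}(1-x)\cos\omega$. As $1/(2\cos\omega)\le\lambda\le e^\lambda$ and $p\le2\lambda$, we obtain
\begin{equation}\label{eq:hlow}
\frac{1-x}2\le e^{3\lambda}h(x).
\end{equation}

\begin{prop}\label{prop:U}
\begin{enumerate}[(i)]
\item The function $U$ is continuous on $[0,\infty)^2$ and nonincreasing in each variable. It equals one if and only if $s\le1$, and $U(s,0)$ is given by \eqref{eq:U0}.
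\item $|\log U(s,p)+s\lambda(p)|\le5\lambda(p)$ for all $s,p\ge0$.
\item For fixed $s>1$, $\log U(s,p)\sim-p(s-1)^2/(2s)$ as $p\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $x=0$ and $\tau=s$, and let $\vartheta_k=\inf\{r:A(r)\ge k\}$. By It\^o's formula and \eqref{eq:h}, $e^{\lambda A}h(R)$ is a local martingale up to $\zeta$. It is bounded up to $\vartheta_k\wedge\zeta$, and $\zeta<\infty$ almost surely. Hence
\begin{equation}\label{eq:stop}
\E\big[h(R(\vartheta_k));\,\vartheta_k<\zeta\big]=e^{-\lambda k}.
\end{equation}

(i) Let $p=0$. For $1\le s\le2$ the formula is the gambler's ruin probability. For $s>2$ we have $\sigma=\vartheta_{s-2}$ and $R(\sigma)=-1$, so the formula follows from \eqref{eq:stop}. Monotonicity is pathwise, and it gives $U(s,p)\le U(s,0)<1$ for $s>1$.

For continuity, write $U=\P(\max_{[0,\sigma]}R<1)$. At a fixed $(s,p)$, this maximum is almost surely a continuous function of the parameters. So it suffices to show that it equals $1$ with probability zero. Since $R$ exceeds $1$ immediately after $\zeta$, equality forces $\zeta=\sigma$. In that case $0<B(\sigma-r)-B(\sigma)<pr$ for all small $r>0$. This is impossible, because almost surely there is no time at which the left difference quotients of $B$ are bounded (Paley--Wiener--Zygmund).

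(ii) On $\{\vartheta_s<\zeta\}$ we have $B(\vartheta_s)=R(\vartheta_s)-s<1-s$, and so $\sigma<\zeta$. Since $h$ is decreasing, \eqref{eq:stop} gives
\[
U\ge e^{-\lambda s}/h(-1)\ge\tfrac12e^{-\lambda s-p}\ge e^{-\lambda(s+4)}.
\]
For the upper bound we may assume $s>2$. Put $\vartheta=\vartheta_{s-2}$. On $\{\sigma<\zeta\}$ we have $A(\sigma)=R(\sigma)+s-1\ge s-2$, so $\vartheta\le\sigma<\zeta$. After $\vartheta$, the path $B$ must then fall by $1+R(\vartheta)$ before it rises by $1-R(\vartheta)$. The conditional probability of this is $(1-R(\vartheta))/2$. By \eqref{eq:hlow} and \eqref{eq:stop}, $U\le e^{3\lambda}e^{-\lambda(s-2)}$.

(iii) On $\{\sigma<\zeta\}$ we have $p\sigma\le A(\sigma)<s$. Thus
\[
U\le\P\Big(\min_{[0,s/p]}B\le1-s\Big)\le e^{-p(s-1)^2/(2s)}.
\]
Conversely, suppose that $|t+B(t/p)|<1$ for all $t\le s$. Then $L=0$ and $R<1$ on $[0,s/p]$, and $B(s/p)<1-s$. So $\sigma<\zeta$. This condition defines an open set of paths $t\mapsto B(t/p)$, which contains the line $t\mapsto-(s-1+\eta)t/s$ for every $\eta\in(0,1)$. Schilder's theorem gives $\liminf p^{-1}\log U\ge-(s-1+\eta)^2/(2s)$. Let $\eta\to0$.
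\end{proof}

\section{Concentration of the curve}\label{sec:conc}

Let $\rho$ be as in Assumption \ref{asmp} and let $a$ be a regular profile. The equation
\begin{equation}\label{eq:Y}
dY_i=b(Y_i)\,dt+\sqrt{a(Y_i)}\,dW_i,\qquad b=\frac{(a\rho)'}{2\rho},
\end{equation}
has bounded Lipschitz coefficients, and its solution is reversible with respect to $\rho$.

\begin{lemma}\label{lem:conc}
If $Y_1,\dots,Y_n$ are independent stationary solutions of \eqref{eq:Y}, then
\[
\E\sup_{t\le1}\W([Y(t)],\rho)\le C\sqrt{\frac{\log n}{n}}.
\]
\end{lemma}

\begin{proof}
At time zero the bound is classical; see \cite{BL19}. We include the short argument. Let $Y'$ be an independent copy of $Y(0)$. By convexity of $\W^2$,
\[
\E\,\W^2([Y(0)],\rho)\le\E\,\W^2([Y(0)],[Y'])=\frac2n\sum_{k=1}^n\operatorname{Var}Y_{(k)}(0).
\]
Let $F$ be the distribution function of $\rho$. By l'H\^opital's rule $F(1-F)/\rho$ is bounded, so $\rho$ is the image of the logistic law under an increasing Lipschitz map. A logistic order statistic is the difference of the logarithms of independent gamma variables with shapes $k$ and $n+1-k$. The logarithm of a gamma variable of shape $k$ has variance $\sum_{j\ge k}j^{-2}\le2/k$. Hence the right side is at most $C(\log n)/n$.

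For the supremum we use the decomposition of Lyons and Zheng \cite{LZ88}. Let $f:\rr^n\to\rr$ be $n^{-1/2}$-Lipschitz and smooth, with bounded second derivatives. Let $N$ and $\hat N$ be the martingale parts of $f(Y(t))$ and $f(Y(1-t))$, each in the filtration of the corresponding path. By reversibility the two paths have the same generator, so the drifts cancel and
\[
2\big(f(Y(t))-f(Y(0))\big)=N(t)-\hat N(1)+\hat N(1-t).
\]
Both martingales have quadratic variation at most $\amax/n$ at time one. Doob's inequality gives $\E\sup_{t\le1}|f(Y(t))-f(Y(0))|\le3\sqrt{\amax/n}$. By mollification this holds for every $n^{-1/2}$-Lipschitz function, and in particular for $f(x)=\W([x],\rho)$.
\end{proof}

\section{Construction of the ASTRA sequence}\label{sec:astra}

The following result contains Theorem \ref{thm:main}(i). It needs no regularity of $\rho$ and no restriction on $n$ or $T$, and stability need only hold on an event.

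\begin{thm}\label{thm:general}
Let $\rho$ be a probability measure with mean zero and finite variance. Let $\gamma_0\le\gamma(\rho)$ be positive and finite, and let $\delta\in(0,1)$. There is $\eps_0>0$ with the following property. Let $n\ge2$, $T>0$, $\Lambda\in(0,\infty]$ and $0<\eps\le\eps_0$, and put
\[
s=(1-\delta)\frac{\gamma_0T}{\eps},\qquad p=(1-\delta)\frac{\gamma_0n\eps}{\Lambda}.
\]
Then there is one strategy such that, in every market with $\W(\rho_n(0),\rho)\le\eps_0$ that satisfies the volatility and correlation conditions of Definition \ref{def:adm} on $[0,T]$ with the bound $\Lambda$,
\[
V(T)\ge\frac1{U(s,p)}\qquad\text{almost surely on }\Big\{\sup_{t\le T}D(t)\le\eps\Big\}.
\]
\end{thm}

\begin{proof}
Let $\eta=\delta/7$. By \eqref{eq:dual} and the homogeneity of $H$, there is $g\in\mathcal G$ with
\[
\int g^2d\rho\le(1-4\eta)^2,\qquad\int H(g-g')\,d\rho\ge(1-5\eta)\gamma_0.
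\]
Let $\varphi'=g$ and $w(t)=\Pi g(y(t))$. We work up to the time $T_*=T\wedge\inf\{t:D(t)>\eps\}$, after which we hold the market. Up to this time $\W(\rho_n(t),\rho)\le2\eps_0$. Below, $o(1)$ denotes deterministic quantities that tend to zero with $\eps_0$, uniformly in $n,T,\Lambda,\eps$ and the market. The functions $g$, $g^2$, $g'$ and $H$ are Lipschitz, and $c_{ii}x/2\ge H(x)$ for all $x$. Therefore
\begin{equation}\label{eq:lln}
\begin{gathered}
\norm w\le\norm{g(y)}\le1-4\eta+o(1),\\
\frac1{2n}\sum_ic_{ii}\big(w_i-g'(y_i)\big)\ge(1-5\eta)\gamma_0-o(1).
\end{gathered}
\end{equation}

Define a statistic of the curve and a trading gain by
\[
\xi(t)=\frac1{n\eps}\sum_i\big(\varphi(y_i(0))-\varphi(y_i(t))\big),\qquad N(t)=-\frac1{n\eps}\int_0^t\sum_iw_i\frac{d\mu_i}{\mu_i}.
\]
Match the coordinates of $y(t)$ and $y(0)$ by rank. Taylor's formula and the Cauchy--Schwarz inequality then give, for small $\eps_0$,
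\[
|\xi(t)|\le\norm{g(y(0))}+\tfrac12\eps\sup|g'|\le1-3\eta.
\]
Since $\sum_iy_i=0$, we have $g(y)\cdot dy=w\cdot dy$. So It\^o's formula and \eqref{eq:ito} give
\begin{equation}\label{eq:xi}
d\xi-dN=\frac1{n\eps}\Big(\frac12\sum_ic_{ii}\big(w_i-g'(y_i)\big)-w\cdot c\mu\Big)dt.
\end{equation}
Moreover,
\[
\nu:=\frac{d\qv\xi}{dt}=\frac{w\cdot cw}{(n\eps)^2}\le(1-3\eta)^2\frac{\Lambda}{n\eps^2}.
\]
As $\mu\cdot c\mu\le\amax$, the last term in \eqref{eq:xi} satisfies
\[
\frac{|w\cdot c\mu|}{n\eps}\le\sqrt{\nu\amax}\le\frac{\eta\nu}2+\frac{\amax}{2\eta}.
\]

A slightly convex change of scale removes the term $\eta\nu/2$. Put
\[
z=\frac{e^{\eta\xi}-1}\eta,\qquad dm=e^{\eta\xi}dN,\qquad k=\frac{(1-\delta)\gamma_0}{\eps}.
\]
By \eqref{eq:lln} and \eqref{eq:xi},
\[
dz-dm=e^{\eta\xi}\Big(d\xi-dN+\frac{\eta\nu}2dt\Big)\ge e^{\eta\xi}\Big(\frac{(1-5\eta)\gamma_0-o(1)}{\eps}-\frac{\amax}{2\eta}\Big)dt.
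\]
We have $e^{-\eta}(1-5\eta)>1-7\eta$ and $e^\eta(1-3\eta)\le1-2\eta$. Hence, for small $\eps_0$,
\begin{equation}\label{eq:red}
z(0)=0,\qquad|z|\le1-2\eta,\qquad dz-dm\ge k\,dt,\qquad p\,d\qv z\le k\,dt.
\end{equation}

Take $\Psi$ from Lemma \ref{lem:psi} and evaluate it and its derivatives at $(s-kt,z(t))$. Note that $s=kT$. By \eqref{eq:super} and \eqref{eq:red},
\begin{align*}
d\Psi-\Psi_x\,dm&=-k\Psi_\tau\,dt+\Psi_x(dz-dm)+\tfrac12\Psi_{xx}\,d\qv z\\
&\le(\Psi_\tau-\Psi_x)\big(p\,d\qv z-k\,dt\big)\le0.
\end{align*}
Define
\[
V(t)=1+\frac1{\Psi(s,0)}\int_0^{t\wedge T_*}\Psi_x\,dm.
\]
This is a stochastic integral with respect to $\mu$, whose integrand up to $T_*$ is a function of $t$ and $\mu(t)$. For $t\le T_*$ we have $V(t)\ge\Psi(s-kt,z(t))/\Psi(s,0)>0$, so $V$ is the value of a strategy. If $T_*=T$, then $V(T)\ge1/\Psi(s,0)\ge1/U(s,p)$.
\end{proof}

\begin{rmk}
By \eqref{eq:h}, the function $e^{-\lambda\tau}h(x)$ also satisfies \eqref{eq:super}. Using it in place of $\Psi$ gives a closed form strategy. By \eqref{eq:hlow}, it satisfies
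\[
V(t)\ge e^{\lambda kt}h(z(t))\ge\eta\,e^{\lambda(kt-3)}
\]
for as long as the curve is stable. Thus the tilted cosine attains the rate in Corollary \ref{cor:main}(iv) as $\delta\to0$, without knowledge of the horizon.
\end{rmk}

\section{Construction of the extremal markets}\label{sec:extremal}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) follows from Theorem \ref{thm:general} and Lemma \ref{lem:dual}. We prove (ii), dropping the index $n$ from $T,\eps,\Lambda$ and assuming $T\le1$.

Choose $\eta>0$ with $(1+\eta)/(1-\eta)\le1+\delta$. By Lemma \ref{lem:dual} there is a regular profile $a$ for which $\gamma'=\norm{v_a}_{L^2(\rho)}$ lies in $[\gamma,(1+\eta)\gamma]$. Put
\[
\beta=-\frac{v_a}{\gamma'},\qquad\eps'=(1-\eta)\eps,\qquad s'=(1+\delta)s_n,\qquad p'=(1+\delta)p_n+\delta.
\]
Then $\beta,\beta',\beta''$ are bounded, $\int\beta\,d\rho=0$ and $\int\beta^2d\rho=1$. With $b$ as in \eqref{eq:Y},
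\begin{equation}\label{eq:cancel}
b+\gamma'\beta=-\tfrac12a+\text{constant}.
\end{equation}

\smallskip
\emph{Step 1: a martingale market.} We work under a probability $\Q$. Take the martingale of Lemma \ref{lem:mart} for $(s',p')$, run it at speed $\gamma'/\eps'$, and call the result $m$. Put $z(t)=\gamma't/\eps'+m(t)$. Since $\gamma'T/\eps'\le s'$, the event $E=\{\sup_{t\le T}|z(t)|\le1\}$ satisfies
\begin{equation}\label{eq:E}
\Q(E)\ge U(s',p'),\qquad\text{and}\qquad\nu:=\frac{d\qv m}{dt}\le\frac{\gamma'}{\eps'p'}.
\end{equation}

Independently of $m$ and its filtration, take $Y$ as in Lemma \ref{lem:conc}. Relabel its coordinates so that $Y(0)$ is ordered like $y(0)$. We use the usual augmentation of the filtration generated by $Y(0)$, $W$ and the filtration of $m$. All its martingales are continuous. Indeed, products of bounded martingales from the two independent factors are continuous martingales, and their terminal values are total in $L^2$.

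Let $\Sigma(t)$ be the diagonal matrix with entries $\sqrt{a(Y_i(t))}$. Let $f(t)=\Pi\beta(Y(t))$ be the vector of factor loadings, and let $\Gamma(t)$ be the orthogonal projection onto $\{\mathbf 1,f(t)\}^\perp$. Define
\[
Z(t)=\int_0^t\Gamma\Sigma\,dW+\eps'\int_0^tf\,dm,\qquad X_i=\mu_i(0)\exp\big(Z_i-\tfrac12\qv{Z_i}\big).
\]
Put $S=\sum_iX_i$ and $\mu=X/S$. The capitalizations $X_i$ are $\Q$-martingales. Since $\mathbf 1\cdot Z=0$, this market has
\begin{equation}\label{eq:market}
c=\Gamma\Sigma^2\Gamma+\eps'^2\nu ff^\top,\qquad dy=dZ-\tfrac12\Pi\diag(c)\,dt,
\end{equation}
where $\diag(c)$ is the vector of diagonal entries.

In the next three steps, $o_E(\cdot)$ refers to convergence in probability under $\Q(\cdot\mid E)$. Conditioning on the path of $m$ does not change the law of $(Y,W)$. So our estimates do not depend on how small $\Q(E)$ is.

\smallskip
\emph{Step 2: volatility and correlation.} By Lemma \ref{lem:conc} and Assumption \ref{asmp},
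\begin{equation}\label{eq:close}
\sup_{t\le T}\W([Y(t)],\rho)=o_E(\eps),\qquad\norm{y(0)-Y(0)}=o_E(\eps).
\end{equation}
As $\beta$ and $\beta^2$ are Lipschitz, the event $G_1=\{\tfrac12\le\norm{f(t)}^2\le1+\eta\text{ for all }t\le T\}$ has conditional probability tending to one.

On $G_1$ the projection $\Gamma^\perp=I-\Gamma$ has diagonal entries $1/n+f_i^2/|f|^2\le C/n$. Also
\[
(\Gamma\Sigma^2\Gamma)_{ii}-a(Y_i)=-2a(Y_i)\Gamma^\perp_{ii}+(\Gamma^\perp\Sigma^2\Gamma^\perp)_{ii},
\]
and the last term lies between $0$ and $\amax\,\Gamma^\perp_{ii}$. Since $p'\ge\delta$, \eqref{eq:E} gives $\eps'^2\nu\le C\eps$. As $1/n=o(\eps)$, we obtain
\begin{equation}\label{eq:diag}
\max_i|c_{ii}-a(Y_i)|\le C\eps\qquad\text{on }G_1.
\end{equation}
The profile $a$ is regular, so the volatility condition holds on $G_1$ for large $n$.

The two summands of $c$ in \eqref{eq:market} act on orthogonal subspaces. The first has norm at most $\amax\le\Lambda$. On $G_1$ the second has norm
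\[
\eps'^2\nu|f|^2\le\frac{(1+\eta)\gamma'n\eps'}{p'}\le\frac{(1+\delta)\gamma n\eps}{p'}\le\Lambda.
\]
So the correlation condition holds on $G_1$ too.

\smallskip
\emph{Step 3: stability.} We compare $y$ with $\hat y=\Pi Y+\eps'zf$. Let $\mathcal I(t)=\int_0^tz\,d\beta(Y)$. The processes $z$ and $Y$ have zero covariation, and $\eps'dz=\gamma'dt+\eps'dm$. So \eqref{eq:cancel} gives
\[
d\hat y=\Pi\Sigma\,dW-\tfrac12\Pi a(Y)\,dt+\eps'f\,dm+\eps'\Pi\,d\mathcal I.
\]
When we subtract this from \eqref{eq:market}, the factor cancels:
\begin{align*}
y(t)-\hat y(t)={}&\Pi\big(y(0)-Y(0)\big)-\int_0^t(\Pi-\Gamma)\Sigma\,dW\\
&-\frac12\int_0^t\Pi\big(\diag(c)-a(Y)\big)\,dr-\eps'\Pi\mathcal I(t).
\end{align*}
We bound the four terms in the norm $\norm\cdot$, uniformly in $t\le T$.

The first is $o_E(\eps)$ by \eqref{eq:close}. The projection $\Pi-\Gamma$ has rank at most one. So by Doob's inequality the supremum of the second has conditional mean square at most $4\amax T/n=o(\eps^2)$. The third is at most $C\eps T$ on $G_1$, by \eqref{eq:diag}. For the fourth, note that each $\beta(Y_i)$ has bounded drift and diffusion coefficients. Given any path of $m$ in $E$, we therefore have
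\begin{equation}\label{eq:I}
\E_\Q\Big[\sup_{t\le T}\mathcal I_i(t)^2\;\Big|\;m\Big]\le CT\qquad\text{for every }i.
\end{equation}
Since $T\to0$, we conclude that $\sup_{t\le T}\norm{y(t)-\hat y(t)}=o_E(\eps)$.

Centering does not increase the distance between empirical measures. Hence
\[
D(t)\le\norm{y(t)-\hat y(t)}+\eps'|z(t)|\norm{f(t)}+\W([Y(t)],[Y(0)])+\norm{Y(0)-y(0)}.
\]
By \eqref{eq:close}, $\sup_{t\le T}\norm{f(t)}=1+o_E(1)$. Thus $\sup_{t\le T}D(t)\le\eps'+o_E(\eps)$, and the event $G_2=\{\sup_{t\le T}D(t)\le\eps\}$ has conditional probability tending to one.

\smallskip
\emph{Step 4: the total capitalization.} By Jensen's inequality, on $G_1$ and for large $n$,
\[
\log S(T)\ge\mu(0)\cdot Z(T)-\tfrac12\amax T.
\]
The variable $\mu(0)\cdot\int_0^T\Gamma\Sigma\,dW$ has conditional mean square at most $\amax T$. For the factor, integration by parts gives
\[
\eps'\int_0^T\beta(Y_i)\,dm=\eps'z(T)\beta(Y_i(T))-\eps'\mathcal I_i(T)-\gamma'\int_0^T\beta(Y_i)\,dt.
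\]
By \eqref{eq:I}, the absolute value of this has conditional mean at most $C(\eps+T)$, uniformly in $i$. The vector $\Pi\mu(0)$ has $\ell^1$ norm at most two. Hence $\mu(0)\cdot Z(T)=o_E(1)$, and the event $G_3=\{S(T)\ge1/(1+\eta)\}$ has conditional probability tending to one.

\smallskip
\emph{Step 5: conditioning.} Let $G=E\cap G_1\cap G_2\cap G_3$ and $\P=\Q(\cdot\mid G)$. By \eqref{eq:E} and Steps 2--4,
\[
\Q(G)\ge(1-o(1))\,U(s',p').
\]
Since $\P\ll\Q$, the process $\mu$ is a continuous $\P$-semimartingale with the same covariation. It is an admissible market.

Let $\theta$ be any strategy in this market, with value $V$. Let $q(t)=\Q(G\mid\mathcal F_t)$ and $\tau_j=T\wedge\inf\{t:q(t)\le1/j\}$. Since $q$ is continuous, $q(\tau_j)>0$ on $\{q(0)>0\}$. So $\P$ and $\Q(\cdot\mid q(0)>0)$ are equivalent on $\mathcal F_{\tau_j}$. Under the latter measure, $V$ is therefore well defined and nonnegative up to $\tau_j$. Integration by parts gives
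\[
d(SV)=(V-\theta\cdot\mu)\,dS+\theta\cdot dX.
\]
Hence $SV$, stopped at $\tau_j$, is a nonnegative local martingale started at one. It follows that $\E_\Q[S(\tau_j)V(\tau_j);G]\le1$.

Almost surely on $G$, the martingale $q$ stays positive, so $\tau_j=T$ for large $j$. Fatou's lemma gives $\E_\Q[S(T)V(T);G]\le1$. As $G\subset G_3$ and $\eta<\delta$, we obtain for large $n$
\[
\E_\P V(T)\le\frac{1+\eta}{\Q(G)}\le\frac{1+\delta}{U(s',p')}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Always $M_n\ge1$, and for large $n$ the number $M_n$ lies between the two bounds of Theorem \ref{thm:main}. Let $n\to\infty$ and then $\delta\to0$. Parts (i) and (ii) follow from Proposition \ref{prop:U}(i). Part (iii) follows from Proposition \ref{prop:U}(iii) and monotonicity.

The function $\lambda$ is continuous, positive and asymptotically linear. So the ratios $\lambda((1-\delta)p)/\lambda(p)$ and $\lambda((1+\delta)p+\delta)/\lambda(p)$ tend to one as $\delta\to0$, uniformly in $p\ge0$. Part (iv) now follows from Proposition \ref{prop:U}(ii).

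For (v), suppose that $\liminf s_n>1$ and $s_n+p_n\to\infty$. Every subsequence has a further subsequence to which (iii) or (iv) applies, so $M_n\to\infty$. Take a strategy with $V(T_n)\ge M_n/2$ and mix it with the market. The value $1-\eta+\eta V$ never falls below $1-\eta$ and tends to infinity, so we have an ASTRA. In the remaining cases, either $s_n$ and $p_n$ are both bounded along a subsequence, or $\limsup s_n<1$. In the markets of Theorem \ref{thm:main}(ii), with $\delta$ small, $\E V(T_n)$ is then bounded along a subsequence, uniformly over strategies. This rules out an ASTRA.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pareto}]
The statements about $\gamma$ and $K$ follow from Lemma \ref{lem:kappa}. If $\alpha>1$ and $\amax/\amin>K$, some multiple $a$ of $\kappa$ is a regular profile with $v_a=0$. Run the construction above with this $a$, with $\gamma'=0$, and with $\beta$, $m$ and $z$ identically zero. Then \eqref{eq:cancel} holds, $f=0$ and $\Gamma=\Pi$. We may take $E$ and $G_1$ to be the whole space. The estimates of Steps 2--5 remain valid, and they use no relation between $T_n$ and $\eps_n$. For every $\delta>0$ and all large $n$, they give an admissible market in which $\E V(T_n)\le1+\delta$ for all strategies.
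\end{proof}

\section{Theoretical examples}\label{sec:examples}

\subsection{Narrow volatility bands}
Let $\mathcal F(\rho)=\int\ell^2d\rho$ be the Fisher information. A constant profile in \eqref{eq:gamma} gives $\gamma\le\amin\sqrt{\mathcal F(\rho)}/2$. The test function $\ell/\sqrt{\mathcal F(\rho)}$ in \eqref{eq:dual} shows that $\gamma\to a\sqrt{\mathcal F(\rho)}/2$ as $\amin$ and $\amax$ tend to a common value $a$. The logistic density of scale $\alpha$ satisfies the conditions on $\rho$ in Assumption \ref{asmp} and has $\mathcal F(\rho)=1/(3\alpha^2)$. In this limit, the time needed to beat such a market is $2\sqrt3\,\alpha\eps_n/a$.

\subsection{Stationary diffusions}
Let the log capitalizations be the processes $Y_i$ of Lemma \ref{lem:conc}, and suppose that $\gamma>0$. For large $n$ the volatility and correlation conditions hold with $\Lambda_n=\amax$. The curve is stable with probability tending to one, at every tolerance allowed by Assumption \ref{asmp}. If $T_n\to0$ and $T_n\sqrt{n/\log n}\to\infty$, we may choose such a tolerance with $\eps_n=o(T_n)$. Theorem \ref{thm:general} and Proposition \ref{prop:U}(ii) then give an ASTRA with
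\[
\log V_n(T_n)\ge(1-o(1))\,\frac{n\gamma^2T_n}{2\amax}
\]
with probability tending to one.

Short sales cannot be avoided here. For a long-only portfolio with weights $\pi$, apply \eqref{eq:ito} to $w=\pi-\mu$, which has $\ell^1$ norm at most two. The drift and the variance rate of $\log V$ are then bounded uniformly in $n$. So $V_n(T_n)\to1$ in probability.

\subsection{Exact power laws}
Let $\mu_i(0)$ be proportional to $i^{-\alpha}$, as for the reference vector in \cite{P19}, but with any $\alpha>0$. Then $\rho_n(0)$ converges in $\W$ to the law $\rho$ of $\alpha(\mathcal E-1)$, where $\mathcal E$ is a standard exponential variable. This density jumps at $-\alpha$, and we claim that $\gamma(\rho)=\infty$.

Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Let $g_j$ be the function $\sqrt{\alpha j}\,\chi(j(y+\alpha))$ minus its mean under $\rho$. The density is at most $1/\alpha$, so $g_j\in\mathcal G$. Since $H$ is superadditive,
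\[
\int H(g_j-g_j')\,d\rho\ge\frac{\amin}2\int|g_j'|\,d\rho-\frac{\amax}2\to\infty.
\]
Hence Theorem \ref{thm:general} applies with $\gamma_0$ as large as we please. If $\eps_n\le T_n\to0$, every sequence of admissible markets started from an exact power law has an ASTRA. This holds for every slope and with no assumption on correlations.

\end{document}
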